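# Two nearest neighbors suffice for spectral clustering in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many neighbors spectral clustering needs. The data are $n$ independent samples from a density on a closed $m$-dimensional manifold, or from a density on $\mathbb R^m$ such as a Gaussian mixture. We use the largest component of the symmetric $k$-nearest neighbor graph, with $k$ independent of $n$. For all sufficiently large $m$, we prove that the graph Laplacian embedding is consistent if and only if $k\ge2$. It follows that one absolute constant $k_0$ works for every dimension $m\ge2$ and all these distributions. The main step is a local uniqueness theorem for the two-nearest-neighbor graph of a Poisson process, proved without correlation inequalities or sprinkling.

## 1. Introduction

This article studies how sparse a nearest neighbor graph can be while its Laplacian embedding still describes the distribution behind the data. The proofs combine continuum percolation, stochastic homogenization, and a lemma on small cuts from parameterized complexity.

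Let $\mathbf x_1,\dots,\mathbf x_n$ be independent samples from a measure $\nu$ on an $m$-dimensional manifold. Spectral clustering joins each point to its $k$ nearest neighbors, maps the data to $\mathbb R^N$ using the first $N$ eigenvectors of the graph Laplacian, and clusters the image.

García Trillos, Hoffmann and Hosseini [9] explained why such embeddings reveal the components of a well-separated mixture. A continuum embedding concentrates on orthogonal cones, and spectral convergence passes this structure to the data. Their second step concerns $\varepsilon$-graphs of growing degree on compact manifolds. They ask for extensions to $k$-NN graphs and to unbounded domains [9, Section 3.2.1].

The known spectral convergence theorems for $k$-NN graphs assume $k\gg\log n$. In applications $k$ is a small constant, chosen without knowing $m$. The graph is then disconnected, and its Laplacian does not approximate a differential operator pointwise. If $k<m$, the $k$ neighbors of a point do not even span the tangent space. We look for the smallest $k$ for which the embedding nevertheless converges.

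### 1.1. Overview of main results

**Theorem 1.1 (Informal).** *In all sufficiently high dimensions, spectral clustering on the largest component of the $k$-NN graph is consistent exactly when $k\ge2$. There is a single number of neighbors that suffices in all dimensions $m\ge2$.*

**Theorem 1.2 (Informal).** *For these values of $k$, an orthogonal cone structure of the continuum embedding is inherited by the embedded data. This includes Gaussian mixtures on all of $\mathbb R^m$.*

The proof has three steps.

1. A walker on the two-nearest-neighbor graph can be steered by choosing between the two neighbors. In high dimension this gives percolation inside slabs.
2. Percolation in slabs forces all long paths to be connected locally. This excludes long dangling pieces, which could create spurious small eigenvalues.
3. Local uniqueness implies spectral convergence, by homogenization.

The second step is the delicate one. Inserting a point can destroy edges and deleting a point can create them, so a local modification that joins two paths has side effects. We control these by a bound on small cuts that holds in every graph.

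### 1.2. Related work

Orthogonal cone structures were introduced by Schiebinger, Wainwright and Yu [16] and developed in [9]. García Trillos [8] obtained variational limits for $k$-NN graphs. Calder and García Trillos [4] proved spectral convergence, with rates, on compact manifolds for $\log n\ll k\ll n$. The connectivity threshold has order $\log n$ [3]. Connectivity obstructions for $\varepsilon$-graphs on unbounded domains are studied in [12].

The closest analytic result is due to Armstrong and Venkatraman [2]. They obtain optimal spectral rates for the $\varepsilon$-graph of a homogeneous Poisson process in a Euclidean domain, throughout the supercritical phase. They use the supercritical percolation theory available for that model. Our homogenization argument uses the classical corrector and flux [7, 13], and a coarsening with loss of exponent in the spirit of Armstrong and Dario [1].

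The closest probabilistic result is due to Häggström and Meester [11]. They proved that the Poisson $k$-NN graph never percolates for $k=1$, and percolates for $k=2$ in high dimension. Our first step adapts their comparison with a branching process and planar percolation.

An infinite component alone gives no control of the spectrum. For Bernoulli percolation, the missing information comes from slabs and renormalization [10, 15]; see [6] for a recent approach. Those arguments use the FKG inequality or a small increase of the parameter, neither of which is available at fixed $k$. The cut lemma we use instead is the anti-isolation lemma from Marx's theory of important separators [5, 14].

### 1.3. Outline

Section 2 states the results and Section 3 discusses them. Section 4 contains the proofs. Two auxiliary lemmas are proved in the appendix.

## 2. Setup and main results

**Assumption 2.1.** Let $m\ge2$, and let $\nu=\rho\,dx$ be a probability measure on $\mathcal M$. One of the following holds.

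**(a)** $\mathcal M\subset\mathbb R^d$ is a smooth, closed, connected $m$-dimensional manifold, and $\rho$ is positive and continuous.

**(b)** $\mathcal M=\mathbb R^m$, $\rho$ is positive and $C^1$, and for some $\beta,c,C>0$ and all large $|x|$,
$$x\cdot\nabla\log\rho\le-c|x|^\beta,\qquad|\nabla\log\rho|\le C|x|^{\beta-1}.$$

### 2.1. Laplacian embeddings

The continuum energy is
$$E(f)=\int_{\mathcal M}|\nabla f|^2\rho^{1-2/m}\,dx,$$
on those $f\in L^2(\nu)\cap H^1_{\rm loc}$ for which it is finite. The associated operator $-\rho^{-1}\operatorname{div}(\rho^{1-2/m}\nabla\,\cdot)$ has discrete spectrum $\lambda_1\le\lambda_2\le\cdots$. In case (b) this is shown in Section 4.5.

Join two data points if either is among the $k$ nearest neighbors of the other in Euclidean distance. Let $\mathcal K_n$ be the largest component. Let $w(x)$ be either $1$ or the degree of $x$, and set
$$\Delta_nu(x)=\frac{n^{2/m}}{w(x)}\sum_{y\sim x}(u(x)-u(y)),\qquad x\in\mathcal K_n.$$
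These are the unnormalized and random walk Laplacians. Degrees are bounded in terms of $k$ and the ambient dimension.

Let $\nu_n$ be the probability measure on $\mathcal K_n$ proportional to $w$, and let $\|\cdot\|_n$ be the norm of $L^2(\nu_n)$. Let $(\lambda_{n,j},u_{n,j})$ be orthonormal eigenpairs of $\Delta_n$, in increasing order. We write $u_n\to f$ if
$$\inf_{\varphi\in C_c(\mathcal M)}\Big(\|f-\varphi\|_{L^2(\nu)}+\limsup_n\|u_n-\varphi\|_n\Big)=0.$$

**Definition 2.2.** The number $k$ is *consistent in dimension $m$* if, for each choice of $w$, there are $\theta,\sigma>0$ such that the following hold almost surely for every $(\mathcal M,\rho)$ in Assumption 2.1.

1. The measures $n^{-1}\sum_{x\in\mathcal K_n}w(x)\delta_x$ converge weakly to $\theta\nu$.
2. For every $j$, $\lambda_{n,j}\to(\sigma/\theta)\lambda_j$.
3. Every subsequence has a further subsequence along which $u_{n,j}\to u_j$ for all $j$, where the $u_j$ are orthonormal eigenfunctions with eigenvalues $\lambda_j$.

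**Theorem 2.3.** *There are absolute constants $m_0$ and $k_0$ such that:*

1. *for $m\ge m_0$, the number $k$ is consistent in dimension $m$ if and only if $k\ge2$;*
2. *every $k\ge k_0$ is consistent in every dimension $m\ge2$.*

Put $F_n=(u_{n,1},\dots,u_{n,N})$ and $F=(u_1,\dots,u_N)$. As in [9], a probability measure on $\mathbb R^N$ has an *orthogonal cone structure* with parameters $(\alpha,\delta,r)$, where $\alpha<\pi/4$, if for some orthonormal basis $(e_j)$ it gives mass at least $1-\delta$ to
$$\bigcup_j\{z:\ z\cdot e_j>|z|\cos\alpha,\ |z|>r\}.$$

**Corollary 2.4.** *Let $k$ be consistent in dimension $m$, and suppose $\lambda_N<\lambda_{N+1}$. Almost surely,*
$$\min_{O\in O(N)}W_2\big((OF_n)_\sharp\nu_n,F_\sharp\nu\big)\to0.$$
*If $F_\sharp\nu$ has an orthogonal cone structure with parameters $(\alpha,\delta,r)$, then for every $\delta'>\delta$ the measure $F_{n\sharp}\nu_n$ eventually has one with parameters $(\alpha,\delta',r)$.*

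### 2.2. Percolation of the Poisson graph

Let $X$ be a Poisson process of unit intensity on $\mathbb R^m$, with its symmetric $k$-NN graph. If $y$ is among the $k$ nearest neighbors of $x$, we call $\overline B(x,|x-y|)$ a *witness* of the edge $xy$. The interior of a witness contains at most $k$ points. An edge survives the deletion of points other than its endpoints, and the insertion of points outside its witness.

Let $G_\Omega$ be the graph of edges having a witness in $\Omega$. It is determined by $X\cap\Omega$. Diameters of paths are Euclidean.

**Condition (S).** There are $K\ge1$ and $c>0$ with the following property. For every two-dimensional square $Q\subset\mathbb R^m$, with probability at least $c$, the graph $G_{Q+B(0,K)}$ contains a path with edges of length at most $K$ between the $K$-neighborhoods of two given opposite corners.

**Definition 2.5.** The event $\mathcal G(z,R)$ occurs if:

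- **(G1)** every ball of radius $R/10$ centered in $B(z,10R)$ contains more than $k$ points;
- **(G2)** $B(z,R)$ contains a path of diameter at least $R$;
- **(G3)** any two paths of diameter at least $R$ in $B(z,4R)$ are connected within $B(z,9R)$.

Because of (G1), this event depends only on $X\cap B(z,11R)$.

**Condition (U).** For some $R$, we have $\mathbb P(\mathcal G(0,R)^c)<10^{-10m}$.

Theorem 2.3 will follow from three results.

**Theorem 2.6.** *There is $m_0$ such that (S) holds for all $m\ge m_0$ and $k\ge2$.*

**Theorem 2.7.** *For $m\ge3$ and $k\ge2$, (S) implies (U).*

**Theorem 2.8.** *For $m\ge2$, (U) implies that $k$ is consistent in dimension $m$.*

## 3. Discussion

### 3.1. The limit operator

Up to a constant, the limit is the operator found in [4] for $k\gg\log n$. Thus, in high dimension, two neighbors produce the same limiting embedding as many neighbors. The restriction to $\mathcal K_n$ is necessary, because small isolated groups of points occur with positive density.

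The limit is the Laplace–Beltrami operator of the metric $\rho^{2/m}g$, whose volume measure is $\nu$. For a smooth mixture $\rho=\sum_j\pi_j\rho_j$ on a closed orientable manifold, one can apply [9, Theorem 2.5] in this metric to the components $\rho_j/\rho$. If they are well separated, it supplies the cone structure used in Corollary 2.4.

**Example 3.1.** For a finite mixture of nondegenerate Gaussians, $\nabla\log\rho(x)$ is a convex combination of the vectors $-\Sigma_j^{-1}(x-\mu_j)$. Hence Assumption 2.1(b) holds with $\beta=2$.

### 3.2. Limitations and extensions

We obtain no rate of convergence, and we do not compute $m_0$ or $k_0$. The number of neighbors is independent of the dimension, but we make no such claim about the sample size.

For $m<m_0$ we do not identify the exact threshold. When $m\ge3$, Theorems 2.7 and 2.8 reduce this to showing that percolation implies (S).

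## 4. Proofs of main results

### 4.1. Proof of Theorem 2.6

A witness for $k=2$ is a witness for every larger $k$, so let $k=2$. Rescale so that a ball of radius $r$ contains $r^m$ points on average. In this proof, $c$ and $C$ are absolute constants.

*Step 1: exploring a tree.* Add a root point to $X$. We reveal $X$ gradually and keep a tree of found points. To *expand* a leaf $x$, reveal a growing ball about $x$ until it contains two points besides $x$, or its radius reaches $1.01$. The new points are the children of $x$, and the edges to them have witnesses in this ball. Given the history, $X$ is Poisson outside the revealed balls.

Call a leaf *clean* if its parent is at distance at least $0.99$ and all other found points are at distance at least $1.2$. Suppose that $x$ is clean and that at most $m^4$ found points lie within distance $3$ of it. If $x'\ne x$ is a found point and $y\in B(x,1.01)\cap B(x',1.2)$, then
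$$\Big|y-\frac{3x+x'}4\Big|^2=\frac34|y-x|^2+\frac14|y-x'|^2-\frac3{16}|x-x'|^2<0.98^2.$$
So the part of $B(x,1.01)$ covered by $B(x,0.99)$ and the balls $B(x',1.2)$ has total intensity at most $0.99^m+m^4\,0.98^m$. This part includes everything already revealed in $B(x,1.01)$.

We can therefore couple the expansion with a fresh Poisson process. Let $x+t_1\omega_1$ and $x+t_2\omega_2$ be its two points nearest to $x$. Here $t_1^m,t_2^m$ are the first two arrival times of a unit-rate process, and $\omega_1,\omega_2$ are independent uniform directions. Outside an event of probability $e^{-cm}$, the expansion is *regular*, meaning that:

- $t_1,t_2\in[0.99,1.01]$ and $\omega_1\cdot\omega_2\le0.2$;
- the children are $x+t_1\omega_1$ and, if $t_2$ is less than the distance to the parent (infinite for the root), $x+t_2\omega_2$;
- the children are clean, and all other clean leaves remain clean.

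*Step 2: steering.* A *move* from $x$ in direction $e$ expands $x$ and then its nearest child $y$. If $y$ has one child, we go there. If it has two, we go to the one with the larger value of $\omega_i\cdot e$ and keep the other as a *spare*.

In the fresh processes, two children occur when the second arrival time at $y$ precedes the first arrival time at $x$. This has probability $1/4$, independently of earlier moves. With radii clipped to $[0.99,1.01]$, a move therefore has length less than $3$ and mean displacement at least $c/\sqrt m$ in direction $e$.

An *attempt* with target $z$ starts from a clean leaf in $B(z,2m)$ and makes $m^3$ moves, each directed at $z$. It stops and fails if an expansion is irregular or the walk leaves $B(z,3m)$. Otherwise it succeeds if it leaves four spares in $B(z,m)$.

Let $d_j$ be the distance to $z$ after $j$ moves of the clipped walk. When $d_j\ge m/2$, its mean increment is at most $-c/\sqrt m+C/m$. For $\alpha=c'/\sqrt m$ with $c'$ small, this gives
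$$\mathbb Ee^{\alpha d_{j+1}}\le(1-c/m)\,\mathbb Ee^{\alpha d_j}+Ce^{\alpha m/2}.$$
By Markov's inequality and a union bound, with probability $1-o(1)$ we have $d_j<3m$ throughout and $d_j<0.9m$ during the last $m$ moves. Those moves produce four spares with probability $1-o(1)$.

Thus, as long as the bound $m^4$ is respected, an attempt fails with conditional probability at most some $\varepsilon_m\to0$. It finds at most $4m^3$ points, all in $B(z,4m)$.

*Step 3: crossing a square.* Put a grid of spacing $m$ in $Q$, with the root at a corner. First make an attempt with that corner as target. A site is *reached* when an attempt targeting it succeeds.

From each reached site, use a spare to attempt each unreached neighbor, unless an attempt with target within $10m$ of the site has already failed. This rule ensures that the spare is clean. Each grid edge is used at most once, so at most $Cm^3\le m^4$ found points lie in any ball of radius $3$.

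The failures are dominated by independent marks of probability $\varepsilon_m$ on the grid edges. If the first attempt succeeds, we reach every site joined to the corner by a grid path staying at distance more than $12m$ from the marks. At most $Cl3^l$ dual paths of length $l$ separate the opposite corners of the grid. Each lies entirely within $13m$ of the marks with probability at most $(C\varepsilon_m)^{\lceil l/C\rceil}$.

For large $m$, the opposite corner is therefore reached with probability at least $1/2$. Deleting the root preserves the rest of the path. This proves (S), with $K=10m$ in the present units. $\square$

### 4.2. Proof of Theorem 2.7

We use one local modification throughout. Let $D=B(q,\varrho)$. Suppose two disjoint paths each end at their only vertex in $D$, and those of their witnesses that meet $D$ have radius less than $\varrho/2$. Delete all other points of $D$ and insert $q$.

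Every edge of the two paths has an endpoint outside $D$, so its witness misses $q$ and the edge survives. The two tips are the two nearest neighbors of $q$. Since $k\ge2$, the paths are now connected. We call this a *junction*.

*Step 1: a backbone.* Put $\mathbf n=(1,\dots,1)/\sqrt m$, $b=10K$, $\epsilon=1/(100b)$ and $s=\lceil20b\rceil$. Let $J$ be a large integer. We say there is a *hub* at $p$ if the $2$-neighborhood of the segment $[p,p+Js\mathbf n]$, called its tube, contains exactly one point in each ball $B(p+j\mathbf n,\epsilon)$, $0\le j\le Js$, and no others. Consecutive points of a hub are adjacent, with witnesses in the tube. A hub has probability $\pi_J>0$.

Let $L$ be large compared with $Js$. Condition on hubs at $p$ and $p'$, where $|p'-p\mp Le_l|\le L/50$ for a coordinate vector $e_l$. Let $\mathbf u$ be the direction of the component of $p'-p$ orthogonal to $\mathbf n$. Choose a direction orthogonal to $\mathbf n$ and $\mathbf u$, which is possible since $m\ge3$. For $1\le j\le J$, let $Q_j$ be the square with opposite corners
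$$p+js\mathbf n+b\mathbf u,\qquad p'+js\mathbf n-b\mathbf u,$$
whose other diagonal has the chosen direction. The $K$-neighborhoods of these squares miss the tubes, and their $2b$-neighborhoods are pairwise disjoint.

If $q$ is within $\epsilon$ of one of these corners, then $B(q,b+3\epsilon)$ contains exactly one hub point. Given a path from (S), we can thus trim it and make a junction with a hub at each end, without changing the tubes. By Lemma A.1, the hubs are connected through the $2b$-neighborhood of $Q_j$ with conditional probability at least $c>0$. The constant does not depend on $J$ or $L$, and the $J$ trials are conditionally independent.

For each site $i\in\mathbb Z^m$, list $\lceil A/\pi_J\rceil$ possible hubs with disjoint tubes in $B(Li,L/100)$. The *hub of $i$* is the first one that occurs. A site has no hub with probability at most $e^{-A}$. For two adjacent sites, the expected number of pairs of hubs for which all trials fail is at most $(A+1)^2(1-c)^J$.

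Call $i$ *good* if:

- $i$ and its $2m$ neighbors have hubs, and these are connected in $G_{B(Li,2L)}$;
- every ball of radius $L$ centered in $B(Li,60mL)$ contains more than $k$ points;
- $B(Li,70mL)$ contains at most $N_0:=2|B(0,70mL)|$ points.

This event depends only on $X\cap B(Li,70mL)$. Choosing $A$, then $J$, then $L$ large makes its probability as close to one as we wish. We fix them so that the Peierls estimate in Step 3 applies.

*Step 2: attaching a path to the backbone.* Let $R\to\infty$, and put $h=R^{1/2}$ and $\ell=R^{1/4}$. A site is *deep* if it starts a nearest-neighbor path of good sites reaching distance $\ell$. It is a *dock* if it starts such a path reaching distance $2\ell$ and all sites within distance $200m$ of it are good.

Add a point $o\in B(0,4R)$ to $X$, and let $\Omega_t=B(o,th)$. For integers $1\le t\le h/2$, define two events determined by $X\cap\Omega_{t+1}$.

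- $A_t$: in $G_{\Omega_{t+1}}$, the point $o$ is connected to the hub of a deep site $i$ with $|Li-o|/h\in[t+\frac13,t+\frac23]$.
- $O_t$: in $G_{\Omega_{t+1}}$, the point $o$ is connected to $B(Lz,2mL)$ for a dock $z$ with $|Lz-o|/h\in[t+0.4,t+0.6]$.

We claim that, with $C$ independent of $R$, $o$ and $t$,
$$\mathbb P(O_t\setminus A_t\mid X\cap\Omega_t)\le C\,\mathbb P(A_t\mid X\cap\Omega_t).\tag{4.1}$$

Take a configuration in $O_t\setminus A_t$ and choose a dock $z$ as in $O_t$. Let $q$ be uniform in $B(Lz,1)$, and put $\varrho=10mL$ and $D=B(q,\varrho)$. Every witness meeting $D$ has radius less than $L$, since otherwise it would contain a ball with more than $k$ points.

On the long good path from $z$, let $z'$ be the last site within distance $100m$ of $z$. Changes in $D$ do not affect the goodness of $z'$ or of later sites on this path. The hub of $z'$ is connected to the hub of $z$ with witnesses in $B(Lz,110mL)$. Stop this connection, and the path from $o$, at their first vertices in $D$. The two paths are disjoint because $A_t$ fails. Making a junction gives a configuration in $A_t$.

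After the junction, every witness meeting $D$ has radius less than $2\varrho$. Indeed, a larger one would contain a ball of radius $L$, disjoint from $D$ and centered in $B(Lz,60mL)$. Every new edge has a witness meeting $D$. Hence the junction creates at most $k(N_0+1)$ edges.

Let $\mathcal S_z\subset A_t$ be the set of configurations obtainable in this way at $z$, with $X\cap\Omega_t$ fixed. By Lemma A.1, the left side of (4.1) is at most $C\sum_z\mathbb P(\mathcal S_z\mid X\cap\Omega_t)$. It remains to show that a configuration $X'$ belongs to boundedly many sets $\mathcal S_z$.

Suppose $X'\in\mathcal S_{z_1}\cap\dots\cap\mathcal S_{z_r}$. At the cost of a constant factor in $r$, assume that these sites are more than $1000m$ apart. Let $X^i$ be a configuration from which $X'$ arises at $z_i$, and let $y_i$ be the tip of the corresponding path from $o$. Let $F_i$ be the set of edges of $H:=G_{\Omega_{t+1}}(X')$ absent from $G_{\Omega_{t+1}}(X^i)$. Then $|F_i|\le k(N_0+1)$, and $o$ is connected to $y_i$ in $H-F_i$.

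Now let $j\ne i$. In $X^i$, the vertex $y_j$ is connected to the hub of $z_j'$, because $X^i$ and $X'$ agree near $z_j$. Moreover, $z_j'$ is deep in $X^i$. To see this, note that the sites of its outgoing path are good in $X'$. Any of them affected by passing to $X^i$ lies within $200m$ of the dock $z_i$, and so is good in $X^i$ too.

Since $X^i\notin A_t$, the point $o$ is not connected to $y_j$ in $H-F_i$. Lemma A.2 now bounds $r$, which proves (4.1).

By (4.1), the event $O_t\setminus A_t$ has conditional probability at most $C/(1+C)$. All these events occur with probability at most $e^{-c\sqrt R}$. By the Mecke formula, with probability tending to one there is no vertex $o\in B(0,4R)$ for which they all occur.

*Step 3: conclusion.* Call a site *open* if all sites within distance $200m$ are good. Closed sites have small probability and a dependence range bounded in terms of $m$. By a Peierls estimate, with probability tending to one, all $*$-connected closed clusters meeting $B(0,10R/L)$ have diameter less than $\ell/10$. Here $*$-adjacency means $\ell^\infty$-distance one.

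The exterior $*$-boundary of a finite $*$-connected set is nearest-neighbor connected [17]. Call an open site *free* if no closed cluster encloses it. In $B(0,6R/L)$, every $*$-connected set of diameter at least $\ell$ contains a free site. A lattice path between two free sites can be rerouted along exterior boundaries to an open path within distance $\ell$ of it.

This gives (G2). It also shows that free sites are docks, and that the hubs of all deep sites in $B(0,5R/L)$ are connected within $B(0,9R)$.

With probability tending to one, every ball of radius $\log R$ centered in $B(0,11R)$ contains more than $k$ points. Then (G1) holds, and witnesses meeting $B(0,10R)$ have radius less than $\log R$.

Consider a path of diameter at least $R$ in $B(0,4R)$, started at a vertex $o$ from which it reaches distance $R$. Until it reaches distance $(t+0.55)h$, it lies in $G_{\Omega_{t+1}}$. While crossing from distance $(t+0.45)h$, its polygonal trace meets the cell $L(z+[0,1)^m)$ of a free site. Edges meeting that cell are shorter than $L$, so $O_t$ occurs.

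This holds for every $t$, so some $A_t$ occurs. Every such path is thus connected to the backbone within $B(0,9R)$, which is (G3). We have proved $\mathbb P(\mathcal G(0,R))\to1$. $\square$

### 4.3. The largest component of the data graph

We assume (U) until the end of Section 4.5. An *$\eta$-model* is a Poisson process on $\mathbb R^m$ with intensity between $1-\eta$ and $1+\eta$, whose neighbors are ranked by a distance between $|x-y|$ and $(1+\eta)|x-y|$. The case $\eta=0$ is the *flat model*.

In a ball of fixed radius, an $\eta$-model can be coupled with the flat model so that the points, and the graph built from them, agree with probability tending to one as $\eta\to0$. This holds uniformly over models and centers, because flat distances are almost surely distinct.

**Lemma 4.1.** *There are $\eta_0>0$ and scales $R_j=1000^jR_0$, with $R_0\ge m$, such that every $\eta$-model with $\eta\le\eta_0$ has a unique infinite component $\mathcal K$. There are random scales $r_i$, $i\in\mathbb Z^m$, with uniformly bounded moments of each order, such that for every scale $t\ge r_i$:*

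- **(R1)** *$B(i,11t)$ contains at most $Ct^m$ points. Every ball of radius $t/20$ centered in $B(i,10t)$ contains more than $k$ points. Edges with an endpoint in $B(i,8t)$ have length at most $t/10$.*
- **(R2)** *$\mathcal K$ meets $B(i,t)$, and $\mathcal K\cap B(i,4t)$ is connected within $B(i,9t)$. A vertex of $B(i,4t)$ belongs to $\mathcal K$ exactly when it starts a path of diameter at least $t$ in $B(i,6t)$.*

*Proof.* Put $P(R)=\sup_z\mathbb P(\mathcal G(z,R)^c)$ and $R'=1000R$. We first show that
$$P(R')\le10^{10m}P(R)^2.\tag{4.2}$$
Take a maximal $R$-separated net in $B(z,11R')$. It has at most $10^{5m}$ points. Events $\mathcal G(\cdot,R)$ at distance greater than $22R$ are independent. So it suffices to prove $\mathcal G(z,R')$ when all failures on the net lie within $22R$ of one point $y$.

In that case (G1) is immediate. Vertices of $B(z,9R')$ have their $k$ nearest neighbors within $50R$, and within $R/5$ if they lie outside $\overline B(y,23R)$.

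The (G2) paths of two successful net points at distance at most $3R$ are connected by (G3). Since $B(z,8R')\setminus\overline B(y,23R)$ is connected, the paths of all net points within $R$ of this set lie in one component $\mathcal C$ of the graph on $B(z,9R')$. Following a segment of length $1.5R'$ in $B(z,0.9R')$ that avoids $\overline B(y,23R)$ gives (G2).

A path of diameter at least $R'$ in $B(z,4R')$ has a vertex $x$ with $|x-y|\ge R'/2$. Its part from $x$ to the first exit from $B(x,R)$ is joined to $\mathcal C$, by (G3) at a nearby net point. This proves (4.2).

By (U), the coupling and (4.2), we have $P(R_j)\le\exp(-c2^j)$ for small $\eta$. Let $\mathcal H(i,j)$ be the event that $\mathcal G(\cdot,R_j)$ holds on the whole net in $B(i,11R_{j+1})$, and that the number of points in this ball is at most three times its volume. It fails with probability at most $C\exp(-cR_j^{1/10})$. Put $r_i=R_{j+1}$ for the least $j$ such that $\mathcal H(i,j')$ holds for all $j'\ge j$.

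On $\mathcal H(i,j)$, the argument above gives a component $\mathcal C_j$ containing every path of diameter at least $R_j$ in $B(i,6R_{j+1})$. It also contains a path of diameter at least $R_{j+1}$ in $B(i,R_{j+1})$. Hence $\mathcal C_j\subset\mathcal C_{j+1}$ when $R_{j+1}\ge r_i$. The events at larger scales exclude long edges from distant vertices. This gives (R1), and (R2) follows with $\mathcal K=\bigcup_j\mathcal C_j$. $\square$

Call $(Y_i)_{i\in\mathbb Z^m}$ *admissible* if it is given by a translation-invariant rule, $|Y_i|\le Cr_i^{m+2}$, and, for all large scales $t$, on $\{r_i\le t\}$ it is determined by the points, the edges and $\mathcal K$ within $B(i,4t)$. We write $\operatorname{avg}$ for an average.

**Lemma 4.2.** *Let $B$ be a cube, $s=4m(m+1)$, and $\eta\le\eta_0$. For large $T$, with probability at least $1-\exp(-T^c)$,*
$$\max_{i\in TB}r_i\le T^{1/4},\qquad\operatorname*{avg}_{i\in TB}r_i^s\le C,$$
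*where $C$ is independent of $B$ and the model. If $Y$ is admissible and $\eta\le\eta(Y,\delta)$, then, with a bound of the same form, $|\operatorname{avg}_{TB}Y_i-\mathbb E_{\rm flat}Y_0|\le\delta$.*

*Proof.* We have
$$r_i^s\le R_1^s+\sum_jR_{j+2}^s\mathbf 1_{\mathcal H(i,j)^c}.$$
A union bound excludes all failures with $R_j>T^{1/(4s)}$. For each remaining scale, split $TB$ into $O(R_j^m)$ classes on which the indicators are independent. By Hoeffding's inequality, their average exceeds its mean by at most $T^{-1/2}$, with the stated probability. Summing over scales proves the first assertions.

By Lemma 4.1, on $\{r_i\le t\}$ the variable $Y_i$ equals a variable $Y_i^t$ computed from $X\cap B(i,10t)$ and bounded by $Ct^{m+2}$. Thus $|Y_i-Y_i^t|\le Cr_i^{m+3}/t$. Choose $t$ large, use the coupling to compare the means of $Y_i^t$, and apply Hoeffding's inequality again. $\square$

*Charts.* Given $\eta$, each $z\in\mathcal M$ has a neighborhood that is the graph of an $\eta$-Lipschitz map over a cube in the tangent space, with projected density within a factor $1\pm\eta$ of $\rho(z)$. Take a Poisson sample of intensity $n\nu$, project it, and dilate by
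$$T=(n\rho(z))^{1/m}.$$
After extending the map and the intensity to $\mathbb R^m$, this is part of an $\eta$-model. We use only cubes $B$ in the middle half of the chart.

Conditioning on exactly $n$ points multiplies probabilities by $O(\sqrt n)$. By Borel–Cantelli, we may assume that Lemma 4.2 holds eventually for each of countably many charts, rational cubes, and admissible families. The remaining arguments take place on this event.

In case (a), finitely many charts cover $\mathcal M$. By (R1), all edges are short, and the data graph agrees locally with the model graphs. By (R2), applied to successive lattice sites, $\mathcal K\cap TB$ lies in one component of the data graph. It has order $T^m$ vertices, by the moment bound. Every other component meeting $TB$ has diameter $O(T^{1/4})$ and $O(T^{m/4})$ vertices.

Overlapping charts therefore select the same large component, and it is $\mathcal K_n$. Section 4.5 gives this conclusion in case (b).

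### 4.4. Convergence of the energies

Let $\mathcal E(u;A)$ be the sum of $(u(x)-u(y))^2$ over the edges of the large component inside $A$. Put $E_n(u)=n^{2/m-1}\mathcal E(u;\mathcal M)$.

**Proposition 4.3.** *There are $\theta,\sigma>0$, independent of $(\mathcal M,\rho)$, such that almost surely:*

1. *Definition 2.2(1) holds.*
2. *For every $\delta>0$ and finite-dimensional $V\subset C_c^\infty(\mathcal M)$, there are linear maps $f\mapsto f_n$ on $V$ with $f_n\to f$ and $\limsup E_n(f_n)\le(\sigma+\delta)E(f)$.*
3. *If $E_n(u_n)+\|u_n\|_n^2$ is bounded along a subsequence, then a further subsequence converges to some $f$, and along it $\liminf E_n(u_n)\ge\sigma E(f)$.*

*Proof.* Write $\square_i=i+[0,1)^m$. Part 1 follows from Lemma 4.2 for $Y_i=\sum_{x\in\mathcal K\cap\square_i}w(x)$, on letting $\delta$ and $\eta$ tend to zero. Here $\theta=\mathbb E_{\rm flat}Y_0>0$.

*Step 1: interpolation and compactness.* Define conjugate exponents by
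$$\frac1p=\frac12+\frac1{4m},\qquad\frac1{p'}=\frac12-\frac1{4m}.$$
Given $u$ on $\mathcal K$, assign to each $i\in\mathbb Z^m$ the value at the nearest vertex of $\mathcal K$. Let $v$ be the multilinear interpolation of these values, and let $D_i$ be the oscillation of $u$ on $\mathcal K\cap B(i,4r_i)$. For $x\in\mathcal K\cap\square_i$ and $y\in\square_i$, we have $|u(x)-v(y)|\le D_i$ and $|\nabla v(y)|\le CD_i$.

By (R1), (R2) and Cauchy–Schwarz along a path,
$$D_i\le Cr_i^{m+1}\Gamma_i,\qquad\Gamma_i^2:=r_i^{-m-1}\mathcal E(u;B(i,9r_i)).$$
Each edge has total weight at most $C\sum_jR_j^{-1}$ in $\sum_i\Gamma_i^2$. So, for any cube $B^+$ containing $\overline B$ in its interior, Hölder's inequality and Lemma 4.2 give
$$\Big(\operatorname*{avg}_{TB}D_i^p\Big)^{1/p}\le C\Big(\frac{\mathcal E(u;TB^+)}{|TB|}\Big)^{1/2}.\tag{4.3}$$

Let $Q$ be a lattice cube of side $l$, and let $v_Q$ be the mean of $v$ on it. Let $U_i$ be the largest value of $|u-v_Q|$ or $|v-v_Q|$ in $\square_i$. The Sobolev–Poincaré inequality and the inclusion $\ell^p\subset\ell^{p'}$ give
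$$\|U\|_{\ell^{p'}(Q)}\le Cl^{1/2}\|D\|_{\ell^p(Q)}.\tag{4.4}$$
A cell contains at most $Cr_i^m$ vertices. Another application of Hölder's inequality therefore yields a number $c_B$ such that
$$\sum_{x\in\mathcal K\cap TB}|u(x)-c_B|^2\le C_BT^2\mathcal E(u;TB^+).\tag{4.5}$$

Let $u_n$ be as in part 3. By (4.3) and (4.5), the functions $v_n(T\cdot)$ are bounded in $W^{1,p}(B)$. A subsequence converges to some $f$, weakly in $W^{1,p}$ and strongly in $L^{p'}$. Also $(\operatorname{avg}D_i^{p'})^{1/p'}=O(T^{-1/2})$. Thus, for continuous $\varphi$, Hölder's inequality gives
$$\limsup_nT^{-m}\sum_{x\in\mathcal K\cap TB}|u_n(x)-\varphi(x/T)|^2\le C_B\|f-\varphi\|_{L^{p'}(B)}^2.$$
The limit is independent of the chart, since $u_n\nu_n$ converges locally to $f\nu$. A partition of unity gives $u_n\to f$ in case (a). In case (b), we also use the tail estimate (4.8) below.

*Step 2: the constant and the upper bound.* In the flat model, let $\mathbb E_0$ be Palm expectation. On stationary antisymmetric edge functions, use the inner product
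$$\langle F,F'\rangle=\mathbb E_0\Big[\mathbf 1_{0\in\mathcal K}\,\frac12\sum_{y\sim0}F(0,y)F'(0,y)\Big].$$
For a bounded function $\phi$ of a bounded window of the configuration, put $\nabla\phi(x,y)=\phi(X-y)-\phi(X-x)$. Let $g^\xi$ be the projection of the field $\xi\cdot(y-x)$ onto the orthogonal complement of these gradients. Mass transport and isotropy give
$$\sum_{y\sim x}g^\xi(x,y)=0\quad(x\in\mathcal K),\qquad\langle g^\xi,g^{\zeta}\rangle=\langle g^\xi,\zeta\cdot(y-x)\rangle=\sigma\,\xi\cdot\zeta,\tag{4.6}$$
for some $\sigma\ge0$.

Choose $\phi_1,\dots,\phi_m$ so that the fields $Z_a=y_a-x_a+\nabla\phi_a$ are close to $g^{e_a}$. The variables
$$Y_i^{ab}=\sum_{x\in\mathcal K\cap\square_i}\frac12\sum_{y\sim x}Z_aZ_b$$
are admissible. In a chart, define
$$f_n(x)=f(x/T)+T^{-1}\sum_a\partial_af(x/T)\,\phi_a(X-x).$$
Edges have length at most $T^{1/4}$, so its increments are $T^{-1}\sum_a\partial_af\,Z_a+O(T^{-3/2})$. By Lemma 4.2, its limiting energy density is at most $(\sigma+\delta)|\nabla f|^2\rho^{1-2/m}$, if the approximation is close enough and $\eta$ is small.

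Combine these functions by a partition of unity. Each differs from $f$ by $O(T^{-1})$, so the increments of the partition contribute $o(1)$ to the energy. Convexity gives part 2.

Applying (4.3) to this sequence gives $\|\nabla f\|_{L^p(B)}^2\le C(\sigma+\delta)E(f)$ in a fixed chart, for all $\delta>0$. Hence $\sigma>0$.

*Step 3: a local substitute for the flux.* The flux $g=(g^{e_1},\dots,g^{e_m})$ is nonlocal, so it cannot be transferred directly to a chart. We transfer a local consequence of its existence.

Fix a smooth $\psi\ge0$, supported in $(-1,1)^m$, whose integer translates sum to one. Let $1/\delta$ and $\delta L$ be integers. For $z\in\mathbb Z^m$, put $\psi_z=L^{-m}\psi((\cdot-z)/L)$, so that $\sum_z\psi_z=1$. Partition $Q=z+[-2L,2L)^m$ into cubes $Q'$ of side $\delta L$. Define
$$e_z(u)=\sum_{\text{edges }xy\subset\mathcal K\cap Q}\frac{\psi_z(x)+\psi_z(y)}2(u(x)-u(y))^2.$$
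Let $\mathcal A_z$ be the event that some $h:\mathcal K\cap Q\to\mathbb R^m$ satisfies:

- **(i)** $|\sum_xu(x)h(x)|^2\le(\sigma+\delta)e_z(u)$ for all $u$;
- **(ii)** $\operatorname{avg}_{i\in Q}\big(\sum_{x\in\square_i}|h(x)|\big)^p\le(C_0L^{-m-1})^p$;
- **(iii)** $|\sum_{x\in Q'}h(x)-\sigma\int_{Q'}\nabla\psi_z|\le\delta|Q'|L^{-m-1}$ for every $Q'$.

For a suitable $C_0$ independent of $\delta$, the flat probability of $\mathcal A_z$ tends to one as $L\to\infty$. Indeed, by (4.6) we may take
$$h(x)=\sum_{y\sim x}g(x,y)\frac{\psi_z(x)+\psi_z(y)}2=\frac12\sum_{y\sim x}g(x,y)(\psi_z(y)-\psi_z(x)).$$
The first expression gives (i), by summation by parts, Cauchy–Schwarz and the ergodic theorem. The second gives (ii) and (iii), by Taylor expansion and the ergodic theorem. The required integrability follows from Hölder's inequality, since $g$ is square integrable, $p<2$, and $r_0$ has all moments.

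Fix $L$ with $\mathbb P(\mathcal A_z^c)<\delta$ in the flat model. The indicators of these events are admissible. For small $\eta$, therefore, $\mathcal A_z$ fails for at most a fraction $2\delta$ of the sites of $TB$.

*Step 4: the lower bound.* On $\mathcal A_z$, condition (i) implies $\sum h=0$. Consequently,
$$\begin{aligned}\sum uh-\sigma\int v\nabla\psi_z={}&\sum_{Q'}\Big[\sum_{x\in Q'}(u-v_{Q'})h-\sigma\int_{Q'}(v-v_{Q'})\nabla\psi_z\Big]\\&+\sum_{Q'}(v_{Q'}-v_Q)\Big[\sum_{x\in Q'}h-\sigma\int_{Q'}\nabla\psi_z\Big].\end{aligned}$$
Put $\overline D_z=(\operatorname{avg}_QD_i^p)^{1/p}$. By (ii) and (4.4), the first sum has norm at most
$$C(\delta L)^{1/2}\|D\|_{\ell^p(Q)}L^{m/p-m-1}\le C\delta^{1/2}\overline D_z.$$
By (iii) and the $L^1$ Poincaré inequality, the second has norm at most $C\delta\overline D_z$. Off $\mathcal A_z$, we simply use $|\nabla v|\le CD_i$. In both cases,
$$\sigma\Big|\int\psi_z\nabla v\Big|\le\sqrt{(\sigma+\delta)e_z(u)}+C\big(\delta^{1/2}+\mathbf 1_{\mathcal A_z^c}\big)\overline D_z.\tag{4.7}$$

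Let $\mathfrak e_n$ be the measure that splits each edge's contribution to $E_n(u_n)$ between its endpoints. Let $\mathfrak e$ be a vague limit along a subsequence realizing the lower limit of the energies. Average (4.7) over $z\in TB$, multiply by $T$, and use Hölder's inequality and (4.3). Letting $n\to\infty$ and then $B^+\downarrow\overline B$, in a chart centered at $z_0$ we obtain
$$\sigma\Big|\operatorname*{avg}_B\nabla f\Big|\le\big(\sqrt{\sigma+\delta}+C\delta^{1/p'}\big)\Big(\rho(z_0)^{2/m-1}\frac{\mathfrak e(\overline B)}{|B|}\Big)^{1/2}.$$
Here $C$ is independent of $B$ and $\delta$. Shrink $B$ to Lebesgue points, and then let $\delta,\eta\to0$. The absolutely continuous part of $\mathfrak e$ has density at least $\sigma|\nabla f|^2\rho^{1-2/m}$. This proves part 3. $\square$

### 4.5. Unbounded support

We now supply the facts postponed in case (b). Put $l(x)=(1+|x|)^{1-\beta}$. For a small fixed $\kappa$, cover $\mathbb R^m$ by cubes $B_\alpha$ with centers $z_\alpha$ and sides $\kappa l(z_\alpha)$. We can arrange that:

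- the cubes $20B_\alpha$ are $\eta_0$-charts with bounded overlap, on which $\rho$ varies by a factor less than two;
- cubes of the cover that meet $B_\alpha$ lie in $5B_\alpha$;
- there is a subordinate partition of unity with $|\nabla\chi_\alpha|\le C/l$.

Let $\gamma=1/(4m)$, $W_n=\{\rho\ge n^{\gamma-1}\}$ and $W_n'=\{\rho\ge n^{\gamma-1}/2\}$. For large $n$, these sets are star-shaped about the origin. Only polylogarithmically many cubes meet $W_n'$, and each has dilated side at least $n^{\gamma/(2m)}$. Lemma 4.2 therefore holds in all of them, almost surely for large $n$.

No long edge enters these cubes, since its witness would contain a ball as in (R1). Moreover,
$$\nu(W_n^c)\le n^{(\gamma-1)(1-\gamma)}\int\rho^\gamma\le Cn^{2\gamma-1}.$$
So at most $Cn^{2\gamma}$ sample points eventually lie outside $W_n$. This identifies $\mathcal K_n$ as in Section 4.3.

Let $f$ be Lipschitz on a bounded set $W$ that is star-shaped about the origin and contains a large fixed ball $B_*$. Along each ray, the derivative of $f^2\rho^{1-1/m}|x|^m$ has nonnegative integral. Outside $B_*$, we have $m+(1-1/m)\,x\cdot\nabla\log\rho\le-2$. Also $|x|^2\rho^{1/m}$ is bounded. Young's inequality therefore gives the Hardy inequality
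$$\int_Wf^2\rho^{1-1/m}\le C\int_W|\nabla f|^2\rho^{1-2/m}+C\int_{B_*}f^2.$$
Together with Rellich's theorem, this proves discreteness of the continuum spectrum.

Next suppose that $E_n(u)+\|u\|_n^2\le1$. Applying (4.5) to $5B_\alpha$ gives numbers $c_\alpha$ with
$$\frac1n\sum_{\mathcal K_n\cap5B_\alpha}|u-c_\alpha|^2\le Cl^2\rho^{2/m}\mathfrak e_n(10B_\alpha),$$
where $l$ and $\rho$ are evaluated at $z_\alpha$. Each cube contains order $n\rho l^m$ vertices of $\mathcal K_n$. For intersecting cubes, it follows that
$$\rho l^m|c_\alpha-c_{\alpha'}|^2\le Cl^2\rho^{2/m}\big(\mathfrak e_n(10B_\alpha)+\mathfrak e_n(10B_{\alpha'})\big).$$
Hence the right side of the Hardy inequality is bounded for $f=\sum_\alpha c_\alpha\chi_\alpha$ on $W_n'$. Cubes meeting $W_n$ lie in $W_n'$, and $l^2\rho^{1/m}$ is bounded. The last three displays thus imply
$$\frac1n\sum_{x\in\mathcal K_n\cap W_n}u(x)^2\rho(x)^{-1/m}\le C.$$

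A vertex $x\in\mathcal K_n\setminus W_n$ is connected to some $y\in W_n$ by a path of at most $Cn^{2\gamma}$ edges that otherwise stays outside $W_n$. The last edge is short, so $\rho(y)\le2n^{\gamma-1}$ and $u(y)^2/n\le Cn^{(\gamma-1)/m}$. Cauchy–Schwarz along these paths gives
$$\frac1n\sum_{\mathcal K_n\setminus W_n}u^2\le Cn^{2\gamma}\big(n^{(\gamma-1)/m}+n^{2\gamma-2/m}\big)\to0.$$
We conclude that, uniformly over such $u$,
$$\lim_{R\to\infty}\limsup_n\frac1n\sum_{x\in\mathcal K_n,\ |x|>R}u(x)^2=0.\tag{4.8}$$

Finally, $C_c^\infty(\mathbb R^m)$ is dense in the form domain. Truncate a function, and then multiply it by logarithmic cutoffs $\chi$. For these, Hölder's inequality gives $E(\chi)\le\|\nabla\chi\|_{L^m}^2\to0$.

### 4.6. Proofs of Theorems 2.8 and 2.3 and Corollary 2.4

*Proof of Theorem 2.8.* By Proposition 4.3(1), the Rayleigh quotient of $\Delta_n$ is $E_n(u)/((\theta+o(1))\|u\|_n^2)$. Our notion of convergence preserves inner products. Part 2 and the min–max principle therefore give
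$$\limsup_n\lambda_{n,j}\le(\sigma/\theta)\lambda_j.$$
By part 3 and a diagonal argument, every subsequence has a further subsequence along which the $u_{n,j}$ converge to orthonormal functions $u_j$, with
$$E(u_j)\le(\theta/\sigma)\liminf_n\lambda_{n,j}\le\lambda_j.$$
Inductively, $u_j$ is orthogonal to the first $j-1$ eigenfunctions, so $E(u_j)\ge\lambda_j$. Equality holds, and $u_j$ is an eigenfunction. This proves both remaining parts of Definition 2.2. $\square$

*Proof of Theorem 2.3.* For $m\ge m_0$ and $k\ge2$, combine Theorems 2.6–2.8.

For $k=1$, all components of the Poisson graph are finite [11]. That graph is the local limit of the data graph about a uniformly chosen sample point. Hence the largest component has $o(n)$ vertices in probability, and Definition 2.2(1) fails.

For the second assertion, it remains to check (U) for all large $k$ in each of the finitely many dimensions $2\le m<m_0$. Tile space by cubes of side $a$, where $2(6\sqrt m)^ma^m=k$, and put $R=1000ma$. The number of cubes meeting $B(0,11R)$ does not depend on $k$. With probability tending to one as $k\to\infty$, each contains between $a^m/2$ and $2a^m$ points.

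On this event, (G1) holds. Every ball of radius $2\sqrt m\,a$ centered in $B(0,9R)$ contains at most $k$ points. Points in equal or adjacent cubes there are therefore joined by an edge. This gives (G2) and (G3). $\square$

*Proof of Corollary 2.4.* Along a subsequence as in Definition 2.2(3), the gap implies that $F_n$ converges coordinatewise to $OF$ for an orthogonal matrix $O$. Approximate $OF$ by $\Phi\in C_c(\mathcal M;\mathbb R^N)$. Then
$$W_2(F_{n\sharp}\nu_n,(OF)_\sharp\nu)\le\|F_n-\Phi\|_n+W_2(\Phi_\sharp\nu_n,\Phi_\sharp\nu)+\|\Phi-OF\|_{L^2(\nu)}.$$
The middle term tends to zero, and the others can be made arbitrarily small. This proves the first claim. The cones are open, so the second follows from the portmanteau theorem. $\square$

## Appendix A. Supplementary results

### A.1. The cost of a local modification

**Lemma A.1.** *Let $X$ be a unit Poisson process on a region containing a bounded set $V$. Let $q_1,\dots,q_r$ be independent uniform points of balls $B_1,\dots,B_r\subset V$, independent of $X$. Obtain $X'$ by deleting points of $X\cap V$ according to any measurable rule and inserting $q_1,\dots,q_r$. For every event $\mathcal S$,*
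$$\mathbb P\big(X'\in\mathcal S,\ |X\cap V|\le N_0\big)\le\frac{e^{|V|}(N_0+r)^r}{\prod_j|B_j|}\,\mathbb P(X\in\mathcal S).$$

*Proof.* Sum over the deleted subsets. By the Mecke formula, those of size $j$ contribute at most
$$\frac{|V|^j}{j!}\,\mathbb P\big(X\cup\{q_1,\dots,q_r\}\in\mathcal S,\ |X\cap V|\le N_0\big).$$
A second application of the formula bounds this probability by $(N_0+r)^r\,\mathbb P(X\in\mathcal S)/\prod_j|B_j|$. $\square$

### A.2. Small cuts

We include a proof of the anti-isolation lemma [5, 14] in the form used above.

**Lemma A.2.** *Let $o,y_1,\dots,y_r$ be vertices of a finite graph $H$, and let $F_1,\dots,F_r$ be sets of fewer than $P$ edges. Suppose that $o$ is connected to $y_j$ in $H-F_i$ exactly when $i=j$. Then $r\le P+P^2+\dots+P^{P+1}$.*

*Proof.* For a vertex set $S$, let $f(S)$ be the number of edges leaving $S$ plus the number of $y_j$ in $S$. This function is submodular. Call $y_j$ *$A$-cheap* if some $S\supset A$ with $f(S)\le P$ contains a path from $A$ to $y_j$. By hypothesis, every $y_j$ is $\{o\}$-cheap.

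Put $\lambda(A)=\min_{S\supset A}f(S)$. If $\lambda(A)>P$, no $y_j$ is $A$-cheap. Otherwise let $A^*$ be a largest minimizer. It contains at most $P$ of the $y_j$.

Suppose $y_j\notin A^*$ is $A$-cheap, with set $S$. Submodularity gives $f(S\cup A^*)\le f(S)$. The path to $y_j$ uses one of the at most $P$ edges leaving $A^*$, with outer endpoint $x$, say. So $y_j$ is $(A^*\cup\{x\})$-cheap. By maximality, $\lambda(A^*\cup\{x\})\ge\lambda(A)+1$. Downward induction on $\lambda(A)$ gives the bound. $\square$

## References

[1] S. Armstrong and P. Dario, *Elliptic regularity and quantitative homogenization on percolation clusters*, Comm. Pure Appl. Math. 71 (2018).

[2] S. Armstrong and R. Venkatraman, *Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds*, arXiv:2312.08149.

[3] P. Balister, B. Bollobás, A. Sarkar and M. Walters, *Connectivity of random k-nearest-neighbour graphs*, Adv. in Appl. Probab. 37 (2005).

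[4] J. Calder and N. García Trillos, *Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs*, arXiv:1910.13476.

[5] M. Cygan, F. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh, *Parameterized Algorithms*, Springer, 2015, Chapter 8.

[6] S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov and V. Tassion, *Supercritical sharpness of percolation*, arXiv:2603.03257.

[7] A. Faggionato, *Stochastic homogenization of random walks on point processes*, Ann. Inst. H. Poincaré Probab. Statist. 59 (2023).

[8] N. García Trillos, *Variational limits of k-NN graph-based functionals on data clouds*, SIAM J. Math. Data Sci. 1 (2019).

[9] N. García Trillos, F. Hoffmann and B. Hosseini, *Geometric structure of graph Laplacian embeddings*, arXiv:1901.10651.

[10] G. Grimmett and J. Marstrand, *The supercritical phase of percolation is well behaved*, Proc. Roy. Soc. London Ser. A 430 (1990).

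[11] O. Häggström and R. Meester, *Nearest neighbor and hard sphere models in continuum percolation*, Random Structures Algorithms 9 (1996).

[12] H.-L. de Kergorlay, *Which sampling densities are suitable for spectral clustering on unbounded domains?*, arXiv:2104.02147.

[13] C. Kipnis and S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).

[14] D. Marx, *Parameterized graph separation problems*, Theoret. Comput. Sci. 351 (2006).

[15] A. Pisztora, *Surface order large deviations for Ising, Potts and percolation models*, Probab. Theory Related Fields 104 (1996).

[16] G. Schiebinger, M. Wainwright and B. Yu, *The geometry of kernelized spectral clustering*, Ann. Statist. 43 (2015).

[17] Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. 141 (2013).
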